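# An Exact Dynamical Monte Carlo Algorithm for Extended Glassy Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an exact dynamical Monte Carlo algorithm for spin systems with local interactions. It has no adjustable parameter, and it provably competes with the best decomposition of space and time into traps that could be chosen after seeing the trajectory. For the Gaussian Edwards–Anderson model, in any dimension and from any initial configuration, it outperforms every method that lists the visited configurations by a factor exponential in the inverse temperature $\beta$, up to logarithms of size and time. In equilibrium with continuous disorder, a time $e^{\beta\Delta}$ costs $e^{o(\beta)}$ operations per spin, up to the same logarithms, whenever the spins that can flip with an energy change below $\Delta$ form subcritical islands. For Gaussian couplings on a strip this holds for every $\Delta$.

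---

Simulations of glasses are slow because most of the microscopic motion leads nowhere. Between two rearrangements that matter, many spins flip back and forth a great number of times. An efficient algorithm must skip this motion without altering the law of the process.

We consider configurations $\sigma=(S_1,\dots,S_N)$, $S_i=\pm1$, on a graph $G$ with no isolated sites and degrees at most $d$, where $d\ge2$. The energy $H$ is a sum of terms, each involving mutually adjacent spins. Let $\sigma^{[i]}$ be $\sigma$ with spin $i$ reversed. In the Metropolis dynamics at temperature $T=1/\beta$, spin $i$ flips at rate

$$
r_i(\sigma)=\min\{1,e^{-\beta\delta_i(\sigma)}\},\qquad \delta_i(\sigma)=H(\sigma^{[i]})-H(\sigma). \tag{1}
$$

The task is to draw $\sigma(t)$ with exactly the right law. The work $W$ counts rate evaluations and operations on real numbers, including exponentials, logarithms, integer parts and uniform random numbers. Poisson, binomial and beta variates then take bounded expected work, whatever their parameters [1]. We put $\Lambda=\ln[2N(1+t)]$. The positive constants $C,c$ depend only on $d$ and may change from line to line.

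Rejected moves are removed by the algorithm of Bortz, Kalos and Lebowitz (BKL) [2] and by the waiting time method [3], which pay only for accepted flips. Krauth and Pluchery [4] went further. They stored the configurations already visited, assumed them to be in quasi-equilibrium, and jumped to a new configuration at each iteration. They asked whether this could be made rigorous, and when the stored set should be abandoned. The equilibrium assumption has since been removed by absorbing Markov chains [5], by kinetic path sampling [6], whose cost is cubic in the number of stored states, and by subnetwork sweeping [7]. All of these methods work with lists of configurations of the whole system.

Spatially separate regions are propagated independently in first-passage Monte Carlo for diffusing particles [8], and in the exact local superbasin method of Fichthorn and Lin [9], which is the closest earlier work. We take from these methods the idea of running local absorbing chains side by side and interrupting them when they interact. We know of no proven bound on their cost for a glassy model.

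In this paper we give a rule for growing and abandoning such regions, and we prove that it yields far less than one operation per distinct configuration. To see what has to be overcome, call a spin *loose* if $|\delta_i(\sigma)|\le T$ for every $\sigma$.

**Proposition 1.** *If $L$ spins are loose then, from any initial configuration, the expected number of distinct configurations visited up to time $t$ is at least $c\min\{Lt,e^{cL}\}$.*

*Proof.* Let $y_0,y_1,\dots$ be the successive patterns of the loose spins. Their rates lie in $[1/e,1]$. Given the past, the next loose flip therefore falls on any specified site with probability at most $e/L$. Put
$$b=\lfloor L/4e\rfloor,\qquad M=\lfloor\min\{Lt/4e,\ 3^{b-1}/2\}\rfloor .$$

Fix $j$, and let $h_n$ be the Hamming distance between $y_{j+n}$ and $y_j$, so that $h_1=1$. When $1\le h_n\le b$, the distance decreases with probability at most $1/4$, and $3^{-h_n}$ does not increase in conditional mean. When $h_n>b$, it increases by at most $3^{-b}$. By optional stopping, $h_n$ reaches zero within $M$ steps with probability at most $1/3+M3^{-b}\le1/2$. Counting last occurrences, we find on average at least $M/2$ distinct patterns among $y_0,\dots,y_{M-1}$.

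The first $M$ loose flips take mean time at most $eM/L\le t/4$, so they are unfinished at time $t$ with probability at most $1/4$. The expected number of distinct configurations is thus at least $\max\{1,M/4\}$. ∎

Our example will be the Edwards–Anderson model, $H=-\sum_{ij\in G}J_{ij}S_iS_j$, with independent standard Gaussian couplings. A spin is loose if all its couplings are below $T/2d$ in modulus. For $T\le1$ this has probability at least $cT^d$, independently for nonadjacent spins. Hence $L\ge cT^dN$ with probability at least $1-e^{-cT^dN}$. Until times exponential in $T^dN$, any exact method that spends an operation on each visited configuration then needs

$$
\mathbb E W\ \ge\ c\,T^dNt. \tag{2}
$$

Each loose spin merely flips back and forth, yet the system as a whole keeps reaching new configurations.

We now describe the algorithm. Two sites are *near* if their distance in $G$ is at most two; in particular, a site is near itself. Two sets are near if they contain sites that are near. A set is *linked* if it is connected under this relation.

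At any time we hold a collection of *clusters*, no two of which are near. A cluster $K$ is a set of sites, together with an integer weight $w_K$ and a table of patterns on $K$ that includes the current one. Spins outside the clusters are *frozen*. Initially there are no clusters. A flip is *silent* if it occurs in a cluster and leads to a pattern in its table. Every other flip is an *event*. An event at site $i$ is treated as follows.

1. The clusters near $i$ are the *inputs* of the event. They are replaced by one candidate $K'$, the union of the inputs and $\{i\}$, with weight $w'=1+\sum_Kw_K$. The sum runs over the inputs.
2. If $i$ already belonged to a cluster, this cluster is the only input, and the new pattern is added to its table. Otherwise the table of $K'$ consists of the new pattern alone.
3. The candidate is kept with probability
$$
p=\frac{1+\sum_Kw_K^5}{w'^{\,5}}\le 1. \tag{3}
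$$
Otherwise it is dissolved, and its spins are frozen at their current values.

Clusters are never near one another after these steps. Neither the number of sites nor the number of table entries of a cluster exceeds its weight. Step 3 resembles a randomized restart strategy [10]: it allows large tables to form, but only rarely enough that they can be paid for.

Silent flips are never generated. The *domain* of a cluster consists of its sites and their neighbors. Different domains are disjoint, and the rates in a domain depend only on the pattern of its cluster and on frozen spins. Each site outside the domains has a constant rate and carries an exponential clock, as in [3]. We call the domains and these single sites *units*, and keep their next event times in a heap.

Consider a domain of $u$ sites, created at time $s_0$ with pattern $x$ and weight $w$. Attempts occur at rate $u$. Each attempt picks a uniform site $i$ of the domain and flips it with probability $r_i$. Let $Q(x,y)$ be the probability that one attempt leads from table entry $x$ to table entry $y$ without an event. We draw the Poisson number $n$ of attempts in $(s_0,t]$ and compute the powers $Q^{2^j}$ with $2^j\le n$. The index $M$ of the first event obeys

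$$
\mathbb P(M>k)=\sum_yQ^k(x,y),
$$

and is sampled by binary search. There are two cases.

- If $M\le n$, the pattern $y$ before the event is drawn with weight $Q^{M-1}(x,y)\,[1-\sum_zQ(y,z)]$. The site is drawn in proportion to its rate, among the sites whose flip is an event. The time $s_1$ is the $M$th of $n$ uniform points, given by a beta variate. We put $n'=M-1$.
- If $M>n$, we put $s_1=t$ and $n'=n$, and draw the final pattern $y$ with weight $Q^n(x,y)$.

The cluster may become an input at an earlier time $s$. We then draw $k$ from the binomial law with parameters $n'$ and $(s-s_0)/(s_1-s_0)$. The pattern $z$ at time $s$ is drawn with weight $Q^k(x,z)Q^{n'-k}(z,y)$.

After an event at $i$, new units are set up on the domains of the inputs and on $i$ and its neighbors. No other rate has changed. The expected work associated with a kept cluster, including its eventual removal, is at most $C\Lambda w^3$. Apart from such charges, the start costs $C\Lambda N$ and each event costs $C\Lambda$.

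To see that the algorithm is exact, give each unit at its creation an independent copy of its own Markov chain, run until its first event. The formulas above sample from this copy only the quantities that are needed. An event that changes a frozen spin on which a unit depends also ends that unit. By the Markov property, given the past of the assembled process, the unused parts of the surviving copies are independent chains started from their present patterns. Every spin therefore flips at rate (1), whatever the outcomes of step 3. The trajectory has the Metropolis law, and the uniform numbers used in step 3 can be taken independent of it.

We measure the work against a description of the trajectory chosen in hindsight, in the spirit of competitive analysis [11]. A *cell* $B$ consists of a set of sites, a time interval $I_B=(s_B,s_B']$, and a list of $m_B\ge1$ patterns on these sites. A *catalogue* is a finite family of cells such that two cells with overlapping intervals are never near.

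A flip is a *hit* of $B$ if it occurs during $I_B$ at a site of $B$, and the patterns of $B$ before and after it are both listed. A flip that is a hit of no cell is a *miss*. Let $Z$ be the number of misses, and $Z_B$ the number that occur during $I_B$ near $B$.

**Theorem 2.** *For any choice of catalogue, which may depend on the entire trajectory,*

$$
\mathbb EW\le C\Lambda\;\mathbb E\Big[N+Z+\sum_Bm_B^{11}(1+Z_B)\Big]. \tag{4}
$$

The empty catalogue gives the cost of BKL, up to the factor $\Lambda$. One cell covering the system gives a polynomial in the number of distinct configurations. With many cells, the contributions of different regions add, whereas their numbers of patterns multiply in a global list. The algorithm is told nothing about the cells. Eq. (4) thus answers the question of when to abandon a table: the rule (3) does it automatically.

*Proof.* Fix the trajectory and the catalogue, and average over step 3 alone.

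(i) *The work is controlled by the number of events.* The inputs of an event satisfy $w_K\le w'-1$. Hence

$$
p\,(w'^4+w'^3)=\Big(1+\sum_Kw_K^5\Big)\frac{w'+1}{w'^2}\le2+\sum_Kw_K^4 .
$$

So at each event, the increase of $\sum w^4$ over all clusters, plus $w'^3$ if the candidate is kept, has mean at most 2. Since $\sum w^4$ starts at zero and stays nonnegative, the mean total of $w^3$ over all kept clusters is at most twice the mean number of events. It remains to count the events.

(ii) *Clean clusters are small.* An event is *$B$-clean* if it is a hit of $B$ and all its inputs, if any, are $B$-clean. The cluster it produces is $B$-clean until $I_B$ ends. Events and clusters that are clean for no cell are *dirty*.

Write $m=m_B$, and let $B^\circ$ be the set of sites at which $B$ has a hit. Choose one hit for each such site. These hits are edges of the hypercube between listed patterns, all in different directions. A cycle of the hypercube uses each direction an even number of times, so these edges form a forest. Thus $|B^\circ|\le m-1$.

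A $B$-clean cluster $K$ lies in $B^\circ$. Its table entries are restrictions of listed patterns, so there are at most $m$ of them. Induction over steps 1 and 2 gives
$$w_K\le m(|K|-1)+(\text{number of entries})\le m|K|.$$
Any family of disjoint $B$-clean clusters therefore satisfies

$$
\sum w_K\le m^2,\qquad \sum w_K^5\le m^{10}. \tag{5}
$$

(iii) *Few clean clusters are lost.* Join each event to the events that produced its inputs. This divides the events into trees. The successors of a dirty cluster are dirty, and they retain all its sites. Within one tree, the $B$-clean clusters used as inputs of dirty events are therefore disjoint, and (5) applies to them. We claim that the number of trees in which such a loss occurs is at most

$$
q_B=Z_B+(1+d^2)\,m_B .
$$

A loss happens during $I_B$, at a site near $B^\circ$. In a tree with a loss, let $f$ be the earliest dirty event that occurs during $I_B$ at a site near $B^\circ$. If $f$ is a miss, it is counted in $Z_B$.

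Otherwise $f$ is a hit of $B$, because no other cell present at that time is near $B$. Being dirty, $f$ has an input $K$ that is not $B$-clean, and $K$ contains a site $j$ near $B^\circ$. Suppose that $j$ joined the ancestry of $K$ during $I_B$. By the choice of $f$, the event at which it joined was $B$-clean. But $K$ is not $B$-clean, so a loss occurred in this tree before $f$, a contradiction. Hence $j$ already belonged to a cluster of this tree at time $s_B$. There are at most $(1+d^2)m_B$ sites near $B^\circ$, and at time $s_B$ each belongs to at most one tree. This proves the claim.

(iv) *Clean events.* Let $\Phi_B$ be the sum of $w^5$ over the current $B$-clean clusters. By (3), each $B$-clean event raises $\Phi_B$ by exactly 1 on average. Dirty events lower it by at most $m_B^{10}q_B$ in total. It starts at zero and never exceeds $m_B^{10}$. The mean number of $B$-clean events is therefore at most $m_B^{10}(1+q_B)$.

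(v) *Dirty events.* Let $\Psi$ be the total weight of the dirty clusters. If an event has total input weight $s\ge1$, the mean weight it leaves behind is

$$
p\,(1+s)\le\frac{1+s^5}{(1+s)^4}\le s-\frac12 .
$$

A dirty event without inputs is a miss and leaves weight 1. So a dirty event changes $\Psi$ on average by at most the weight of its clean inputs, minus $1/2$, plus $3/2$ if it is a miss. The total $B$-clean weight that is used by dirty events, or that turns dirty when $I_B$ ends, is at most $m_B^2(1+q_B)$. Since $\Psi$ starts at zero and stays nonnegative, the mean number of dirty events is at most $3Z+2\sum_Bm_B^2(1+q_B)$.

Adding (iv) and (v), using (i), and averaging over the trajectory gives (4). ∎

We apply this first to relaxation from an arbitrary configuration. Fix $\Delta>0$. A site is *soft* if $|\delta_i(\sigma)|\le\Delta$ for some $\sigma$, and *hard* otherwise. The maximal linked sets of soft sites are the *islands*. Let $N_\ell$ be the number of sites in islands of more than $\ell$ sites, and put $R=(\max H-\min H)/N$.

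**Theorem 3.** *For every initial configuration and every integer $\ell\ge0$,*

$$
\mathbb EW\le C\Lambda\big[\,2^{11\ell}N(1+\beta R+te^{-\beta\Delta})+tN_\ell\,\big]. \tag{6}
$$

*Proof.* Take as cells the islands of at most $\ell$ sites, for the whole time, with all their patterns listed. The flips in larger islands number at most $tN_\ell$ on average and are near no cell. The remaining misses are the flips of hard spins, each of which is near at most $1+d^2$ cells.

We bound the hard flips by the entropy production. Let $\mu_s$ be the law of $\sigma(s)$, and $\pi$ the Gibbs measure. For two configurations differing by one flip, let $j_\downarrow$ and $j_\uparrow$ be the downhill and uphill probability fluxes at time $s$. Detailed balance gives

$$
-\frac{d}{ds}\sum_\sigma\mu_s(\sigma)\ln\frac{\mu_s(\sigma)}{\pi(\sigma)}=\sum_{\rm pairs}(j_\downarrow-j_\uparrow)\ln\frac{j_\downarrow}{j_\uparrow}.
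$$

Every term on the right is nonnegative. The relative entropy on the left is nonnegative and is initially at most $N(\beta R+\ln2)$. By separating the cases $j_\downarrow\le3j_\uparrow$ and $j_\downarrow>3j_\uparrow$, one checks that

$$
j_\downarrow+j_\uparrow\le4j_\uparrow+2(j_\downarrow-j_\uparrow)\ln(j_\downarrow/j_\uparrow).
$$

A hard spin flips uphill at rate at most $e^{-\beta\Delta}$. Summing over the pairs that differ at a hard site and integrating over time, the mean number of hard flips is at most $4Nte^{-\beta\Delta}+2N(\beta R+\ln2)$. Eq. (4) now gives (6). ∎

From now on the system has *continuous disorder*:

$$
H=H_0-\sum_\alpha J_\alpha\psi_\alpha(\sigma). \tag{7}
$$

Here $H_0$ is any fixed local energy, and the $J_\alpha$ are independent with densities at most $\rho$. The $\psi_\alpha$ are either all the spins $S_i$ (random fields) or all the products $S_iS_j$ on edges of $G$ (random bonds). An overline denotes the average over both disorder and dynamics.

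For a family of such systems, we call $\Delta$ *subcritical* if there are constants $A,\gamma>0$ such that any given site lies in an island of more than $\ell$ sites with probability at most $Ae^{-\gamma\ell}$, for all $\ell$ and $N$.

**Corollary 4.** *The following hold for all $\beta$, $t$ and initial configurations.*

*(a) For every $\eta>0$ there is $\Delta_0(d,\rho,\eta)>0$ such that every $\Delta\le\Delta_0$ is subcritical and*

$$
\overline W\le C\Lambda N\,e^{\eta\beta\Delta}\,(1+\beta\overline R+te^{-\beta\Delta}). \tag{8}
$$

*(b) For every subcritical $\Delta$ there is $C'(d,A,\gamma)$ such that, with probability at least $1-1/N$ over the disorder, $\mathbb EW\le\Lambda N^{C'}(1+\beta R+te^{-\beta\Delta})$.*

*Proof.* For a given configuration of the neighbors of $i$, the condition $|\delta_i|\le\Delta$ confines one coefficient $J_\alpha$ to an interval of length $\Delta$. As in the smoothed analysis of local search [12], a union bound shows that $i$ is soft with probability at most $2^d\rho\Delta$. These events are independent for nonadjacent sites. Any $\ell+1$ sites include at least $(\ell+1)/(d+1)$ mutually nonadjacent ones.

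In a graph of maximum degree $g$, at most $(eg)^\ell$ connected sets of $\ell+1$ vertices contain a given vertex [13]. For linked sets we may take $g=d^2$. Provided $2^d\rho\Delta\le1$, a site therefore lies in an island of more than $\ell$ sites with probability at most $\theta^{\ell+1}$, where

$$
\theta=ed^2\,(2^d\rho\Delta)^{1/(d+1)} .
$$

Choose $\Delta_0$ so that $\theta\le2^{-11/\eta}$, and put $\ell=\lfloor\eta\beta\Delta/(11\ln2)\rfloor$. Then $2^{11\ell}\le e^{\eta\beta\Delta}$ and $\overline{N_\ell}\le Ne^{-\beta\Delta}$, so (6) gives (a).

For (b), take $\ell=\lceil\gamma^{-1}\ln(AN^2)\rceil$, with $A\ge1$. Then $N_\ell=0$ with probability at least $1-1/N$. ∎

In the Edwards–Anderson model $\overline R\le d$. With $\eta=1/2$, $\Delta=\Delta_0$ and $t\ge e^{\beta\Delta}$, eq. (8) gives

$$
\overline W\le C\Lambda(1+\beta)\,Nt\,e^{-\beta\Delta/2}.
$$

Compared with (2), this is an exponential gain in $\beta$, up to the factor $\Lambda$, in every dimension.

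On a strip of the square lattice with fixed width and Gaussian couplings, *every* $\Delta$ is subcritical. Take two adjacent columns. With positive probability, all bonds between them exceed $3+\Delta$ in modulus while all other bonds touching them are below 1. Both columns are then hard, and no island crosses them. These events are independent for pairs of columns placed at every third position, so the island sizes have exponential tails. By part (b), for each fixed $\Delta$ the strip can be simulated exactly to time $e^{\beta\Delta}$ with work polynomial in $N$ and $\beta$.

The factor $2^{11\ell}$ in (6) comes from listing all the patterns of an island. In equilibrium most of them are never seen. The reason is the following lemma, which is related to the isolation lemma and its continuous versions [14].

A set $\mathcal G\subset\{\pm1\}^v$ *shatters* $k$ given coordinates if its elements take all $2^k$ values on them. The Sauer–Shelah lemma [15] states that a set which shatters no $k$ coordinates has at most $\sum_{j<k}\binom vj$ elements.

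**Lemma 5.** *Fix $D>0$ and $v$ of the functions $\psi_\alpha$ in (7). Let $\mathcal G$ be the set of their joint values that have Gibbs probability at least $e^{-\beta D}$. The probability over the disorder that $\mathcal G$ shatters some $k$ coordinates is at most $\binom vk(2\rho D)^k/k!$.*

*Proof.* Choose $k$ coordinates, let $J\in\mathbb R^k$ be their coefficients, and fix all the other coefficients. The Gibbs probability that these coordinates equal $x$ is proportional to $F(x)e^{\beta J\cdot x}$, where $F$ does not depend on $J$. If the coordinates are shattered, all these probabilities lie in $[e^{-\beta D},1]$. Then

$$
\big|\,2\beta J\cdot x+\ln[F(x)/F(-x)]\,\big|\le\beta D\qquad\text{for all }x\in\{\pm1\}^k .
$$

Two vectors $J,J'$ with this property satisfy $|(J-J')\cdot x|\le D$ for all $x$, that is, $\|J-J'\|_1\le D$. All such vectors thus lie in one $\ell_1$ ball of volume $(2D)^k/k!$. The joint density is at most $\rho^k$. Summing over the choice of coordinates finishes the proof. ∎

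It follows that all motion inside regions of order $\beta$ sites can be skipped at subexponential cost.

**Theorem 6.** *Let the initial configuration be a given sample of the Gibbs measure of (7), and fix $a\ge1$. Divide $[0,t]$ into $n$ intervals. For each interval choose, in any way depending on the disorder and the trajectory, linked sets of at most $a\beta$ sites, no two of them near. Let $Y$ be the total number of flips outside the chosen sets. Then, as $\beta\to\infty$,*

$$
\overline W\le\Lambda\,e^{O(\beta\ln\ln\beta/\ln\beta)}\big(nN+Nte^{-a\beta}+\overline Y\big), \tag{9}
$$

*with constants depending only on $d$, $\rho$ and $a$.*

*Proof.* Put

$$
\ell=\lfloor a\beta\rfloor,\qquad D=a\,[1+\ln(8ed^2)],\qquad k=\lceil2D\beta/\ln\beta\rceil .
$$

For large $\beta$ we have $k\le2\ell$ and, by Stirling's formula, $(2\rho D)^k/k!\le e^{-\beta D}$.

There are at most $N(ed^2)^\ell$ linked sets $B$ of at most $\ell$ sites. To each we assign at most $2\ell$ functions $\psi_\alpha$ that determine its pattern up to an overall reversal. For random fields we take its spins. For random bonds we take a spanning tree of $B$ under the relation of nearness, and replace each tree edge by a path of at most two bonds. Let $\mathcal G_B$ be the corresponding set of Lemma 5.

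Call $B$ *bad* if $\mathcal G_B$ shatters some $k$ coordinates. This has probability at most $4^\ell e^{-\beta D}$. If $B$ is not bad, list the patterns compatible with an element of $\mathcal G_B$. By the Sauer–Shelah lemma their number satisfies

$$
m_B\le2\,(2e\ell/k)^k=e^{O(\beta\ln\ln\beta/\ln\beta)} .
$$

The unlisted patterns have total Gibbs probability at most $4^\ell e^{-\beta D}$.

Take as cells the chosen sets that are not bad, each with its own interval. There are at most $nN$ of them. A miss is counted in $Y$, or occurs in a bad set, or enters or leaves an unlisted pattern. We bound the last two kinds by summing over *all* linked sets of at most $\ell$ sites, so the way in which the sets were chosen does not matter.

A bad set makes at most $\ell t$ flips on average. By stationarity and detailed balance, any other set makes on average at most $2\ell t\,4^\ell e^{-\beta D}$ flips into or out of unlisted patterns. Since $2\ell\le2^\ell$, the two kinds together contribute at most

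$$
2Nt\,(8ed^2)^\ell e^{-\beta D}\le2Nte^{-a\beta}.
$$

Each miss is counted in at most $1+d^2$ of the $Z_B$, and (4) gives (9). ∎

Suppose that $\Delta$ is subcritical. Take $n=1$ and $a=\max\{1,\Delta,\Delta/\gamma\}$, and choose the islands of at most $a\beta$ sites. In equilibrium the hard spins make at most $2Nte^{-\beta\Delta}$ flips on average. The larger islands contribute $O(Nte^{-\gamma a\beta})$. Therefore

$$
\overline W\le\Lambda N\,e^{o(\beta)}\,(1+te^{-\beta\Delta}). \tag{10}
$$

This holds for every subcritical $\Delta$, and on the Gaussian strip for every $\Delta$.

The same algorithm also profits from spins that are soft but happen not to move. Call a spin *mobile* if it flips during a window of length $\tau=e^{\beta\Delta}$. Assume that a given site lies in a linked set of more than $\ell$ mobile spins with probability at most $Ae^{-\gamma\ell}$, uniformly in $N$ and $\beta$. Use $n=\lceil t/\tau\rceil$ windows, and choose in each the maximal linked sets of mobile spins with at most $a\beta$ sites. The number of flips of one spin in one window has second moment at most $(1+\tau)^2$. The Cauchy–Schwarz inequality gives
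$$\overline Y=O\big(nN(1+\tau)e^{-\gamma a\beta/2}\big),$$
and (10) follows again with $a=\max\{1,\Delta,2\Delta/\gamma\}$. Under this assumption, the work per spin stays subexponential for as long as the dynamical heterogeneities stay subcritical.

We finally state the limits of these results. They are asymptotic bounds in exact arithmetic, and we report no numerical test. The exponent 11 in (4) is large, and the value of $\Delta_0$ that we prove is small. Away from equilibrium we obtain the overheads of Corollary 4, not the factor $e^{o(\beta)}$ of (10). Discrete couplings such as $\pm J$ are covered by Theorems 2 and 3, but not by the disorder estimates. In a fully connected system, such as the Bernasconi model of [4], all sites are near. The algorithm remains exact there, but our bound is no better than that of kinetic path sampling [6].

In conclusion, one iteration per new configuration is not the limit for dynamical Monte Carlo. Local tables, abandoned at random according to (3), give an exact algorithm whose cost is governed by the local patterns of the trajectory. For the short-range Gaussian spin glass at low temperature, this cost is provably exponentially smaller in $\beta$ than the number of configurations visited, up to logarithms of size and time.
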